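# Sharp contact status and a universal area–load law for elastoplastic rough contact with scale-dependent hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

When hardness increases at small scales, the elastic or plastic status of a rough contact has so far been decided by scaling arguments and by lines fitted to numerical solutions. We determine it analytically for the stochastic model of Persson, of Lambert and Brodsky, and of Xu, Song and Hu. Integrating the pressure distribution twice turns the model into a heat equation with constant boundary values. For every roughness spectrum, continuous nondecreasing hardness law, magnification, and load below the initial hardness, the relative contact area lies between $\bar p/L$ and $1.266\,\bar p/L$, where $L$ is an explicit effective hardness. Both constants are sharp. We also bound the plastic share of the contact area from both sides, and show that the load is asymptotically carried elastically if and only if the hardness outgrows the rms full-contact pressure. For hardness $H_0\zeta^n$ and Hurst exponent $H$, the transition is exactly at $n=1-H$. On this line the plastic share tends to $\exp(-w^2/2)$, where $w$ is the topographic yield parameter. The competing line $n=2-2H$ is a second transition, inside the elastic zone. At finite magnification, explicit inequalities replace the fitted elastic and plastic limits.

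**Keywords:** Scale-dependent hardness; Rough surface contact; Persson's theory; Chapman–Kolmogorov equation; Maximum principle

## Nomenclature

| Symbol | Meaning |
|---|---|
| $\zeta$, $H$, $\bar p$ | Magnification, Hurst exponent, mean pressure |
| $t=V(\zeta)$ | Pressure variance in complete elastic contact |
| $b(t)$, $H_0=b(0)$ | Hardness as a function of $t$, initial hardness |
| $P_0(p,t)$ | Probability density of the elastic contact pressure |
| $A$, $A_{\rm pl}$ | Relative contact area, relative plastic contact area |
| $\chi=A_{\rm pl}/A$ | Plastic share of the contact area |
| $\phi=bA_{\rm pl}/\bar p$ | Plastic share of the load |
| $K_t(x)$ | Heat kernel $(2\pi t)^{-1/2}e^{-x^2/2t}$ |

## 1. Introduction

Finer roughness raises the local contact pressure, while the size effect raises the pressure that the material can sustain. The balance between the two decides whether the real contact area is controlled by the elastic modulus or by the hardness.

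Persson (2001) described elastoplastic contact as a diffusion of pressure with magnification, and later allowed the hardness to depend on scale (Persson, 2006). Brodsky et al. (2016) linked the scaling of strength to that of surface slope. Ciavarella (2024) derived a plasticity index by freezing the hardness at its finest-scale value. Lambert and Brodsky (2025) solved the moving-boundary problem numerically and proposed $n=2-2H$ as the elastic limit.

Xu et al. (2026) recast the model as a compounded Chapman–Kolmogorov (C–K) equation. Their yield parameter singles out the line $n=1-H$. Their numerical results, however, led them to set that line aside in favour of the fitted limits $n=0.78-0.91H$ (elastic) and $n=0.60-0.95H$ (plastic), obtained for one set of material parameters. Our account of Ciavarella's and of Lambert and Brodsky's work follows theirs. Later studies treat constant hardness (Persson, 2026) or elastic contact (Müser, 2026). We know of no exact solution, error bound or proven status criterion for a hardness that varies with scale.

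Several of our tools come from other fields. Integrating the distribution of a martingale twice is standard in option pricing and Skorokhod embedding (Dupire, 1994; Cox and Wang, 2013). Slow, marginal and fast regimes are known for diffusion between receding absorbing walls (Krapivsky and Redner, 1996; Allwright, 2022) and ahead of an advancing impermeable wall (Tréton and Zhang, 2025). We also adapt the method of images for linear boundaries (Anderson, 1960), the tangent approximation (Lerche, 1986), and the idea that rare paths follow a convex boundary (Smith and Meerson, 2019).

Section 2 states the model. Section 3 reduces it to a Dirichlet problem and proves that the C–K equation converges. Section 4 solves the case of linear hardness. Section 5 gives the bounds for arbitrary hardness, and Section 6 gives the asymptotics for a power law. Section 7 discusses the yield parameter and the status diagram.

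## 2. Problem statement

A rigid flat is pressed against a rough half-space with plane strain modulus $E^*$ and power spectral density $C(q)$. We measure scale by

$$t=V(\zeta)=\frac{\pi}{2}(E^*)^2\int_{q_l}^{\zeta q_l}q^3C(q)\,dq, \tag{1}$$

which is assumed strictly increasing. The hardness $b(t)$ is continuous and nondecreasing, and $0<\bar p<H_0$.

The pressure distribution consists of an atom $1-A$ at $p=0$, a density $P_0$ on $(0,b)$, and an atom $A_{\rm pl}$ at $p=b$. The equations used by Lambert and Brodsky (2025) and Xu et al. (2026) are

$$\partial_tP_0=\tfrac12\partial_p^2P_0,\qquad P_0(0,t)=0,\qquad P_0(b,t)=2b'A_{\rm pl},\qquad P_0(p,0)=\delta(p-\bar p). \tag{2}$$

Load equilibrium and conservation of probability fix the atoms. They give $A_{\rm pl}'=-\frac12\partial_pP_0(b,t)-b'P_0(b,t)$ and $A'=-\frac12\partial_pP_0(0,t)$.

Let $\langle\cdot\rangle_t$ denote the average over the whole distribution. When $\langle f\rangle_t$ is differentiated for a smooth function $f$, two integrations by parts cancel all boundary terms. Hence

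$$\langle f\rangle_t=f(\bar p)+\frac12\int_0^t\!\int_0^{b(r)}f''(p)P_0(p,r)\,dp\,dr. \tag{3}$$

By a solution we mean a family of probability distributions of the above form that satisfies Eq. (3) for all smooth $f$. This definition does not require $b$ to be differentiable. The choice $f=p$ gives load equilibrium.

## 3. Chapman–Kolmogorov equation: continuum limit

Let $G(p,t)$ be the load that remains when every local pressure $x$ is capped at $p$:

$$G=\langle\min(x,p)\rangle_t,\qquad A=G_p(0^+,t),\qquad A_{\rm pl}=G_p(b^-,t),\qquad P_0=-G_{pp}. \tag{4}$$

The function $G$ is concave in $p$, is at most $\min(p,\bar p)$, and equals $\bar p$ for $p\ge b$. It is continuous by Eq. (3).

Insert $f(x)=\int\min(x,p)\psi(p)\,dp$ into Eq. (3), where $\psi$ is a test function. Since $f''=-\psi$, the function $G$ solves the heat equation in the sense of distributions, and therefore classically:

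$$G_t=\tfrac12G_{pp}\quad(0<p<b(t)),\qquad G(0,t)=0,\qquad G(b(t),t)=\bar p,\qquad G(p,0)=\min(p,\bar p). \tag{5}$$

The unknown $A_{\rm pl}$ no longer appears in the boundary condition. For smooth $b$, differentiating $G(b(t),t)=\bar p$ recovers the condition in Eq. (2).

**Comparison.** We use the weak maximum principle (Friedman, 1964, Ch. 2). Suppose that $W$ is continuous up to the boundary, that $W_t\ge\frac12W_{pp}$ inside the region, and that $W\ge G$ on its initial segment and two sides. Then $W\ge G$ throughout.

If $W=G$ at $p=0$, this gives $A\le W_p(0,t)$. If $W=G$ at $p=b(t)$, it gives $A_{\rm pl}\ge W_p(b,t)$. The same statements hold with all inequalities reversed. In particular, the solution is unique.

Consider two hardness laws with $b_1\le b_2\le\eta b_1$ on $[0,t]$. On $p=b_1$, concavity gives $\bar p/\eta\le G_2\le\bar p=G_1$. Therefore $G_1/\eta\le G_2\le G_1$, and

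$$A_1/\eta\le A_2\le A_1,\qquad A_{{\rm pl},2}(t)\ge A_{{\rm pl},1}(t)\ \text{ if } b_1(t)=b_2(t). \tag{6}$$

**Compounded C–K equation.** Take a grid $t_j$ and freeze the hardness at $b_j=b(t_j)$ on $(t_{j-1},t_j]$. The exact transition probability for this step is that of Brownian motion stopped at $0$ and $b_j$. With $\Delta=t_j-t_{j-1}$, its density is

$$\sum_{k\in\mathbb Z}\big[K_\Delta(p-p'+2kb_j)-K_\Delta(p+p'+2kb_j)\big].$$

When the hardness rises, the previous plastic atom becomes an interior starting point. This is the backflow described by Xu et al. (2026).

The compounded solution, marked with a superscript $\Delta$, satisfies Eq. (3) for a staircase hardness. The staircase lies between $b$ and $\eta b$, where $\eta=\max_j b_j/b_{j-1}$. Appendix A shows that its limit under refinement solves the model, and the argument for Eq. (6) bounds the error.

**Result 1.** *The model has exactly one solution, and it is given by Eqs. (4) and (5). The compounded C–K equation with the exact step kernel converges to it, and at every magnification*

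$$G^\Delta\le G\le\eta G^\Delta,\qquad A^\Delta\le A\le\eta A^\Delta. \tag{7}$$

*At any fixed $t$ that belongs to the grids, $A^\Delta_{\rm pl}\to A_{\rm pl}$ from above.*

The error does not accumulate. For $n=0.1$ and 50 steps per decade, $\eta=10^{0.002}$, so the error in $A$ is below $0.5\%$ over any number of decades. The three-Gaussian kernel of Xu et al. is an approximate kernel and is not covered by this bound.

## 4. Exact solution: linear hardness

Let $b=b_0+vt$ with $b_0>\bar p$ and $v\ge0$. Write $U=\bar p-G$, and define

$$S(p,t)=\int_{-\bar p}^{\bar p}K_t(p-u)\,du,\qquad F(p,t)=\int_p^\infty S(x,t)\,dx. \tag{8}$$

Each function $u_j(p,t)=e^{2jv(jb+p)}F(2jb+p,t)$ solves the heat equation, because it is a Galilean transform of $F$. The solution is

$$U(p,t)=\sum_{j\ge0}\big[u_j(p,t)-u_{j+1}(-p,t)\big]. \tag{9}$$

To verify this, note that $F\le\bar p\,e^{-(p-\bar p)^2/2t}$ for $p\ge\bar p$. The terms therefore decay like $\exp[-2j^2bb_0/t+O(j)]$. At $p=0$ the series telescopes to $\bar p$. At $p=b$ each bracket vanishes. As $t\to0$ only $u_0\to\max(\bar p-p,0)$ survives.

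Differentiating at the two ends gives

$$\begin{aligned}A&=S(0,t)+2\sum_{J=2,4,\dots}e^{J^2vb/2}\big[S(Jb,t)-JvF(Jb,t)\big],\\ A_{\rm pl}&=2\sum_{J=1,3,\dots}e^{(J^2-1)vb/2}\big[S(Jb,t)-JvF(Jb,t)\big].\end{aligned} \tag{10}$$

For $v=0$ this is Persson's constant-hardness solution. Eq. (8) implies $S(x+b,t)\le e^{-b(b-2\bar p)/2t}S(x,t)$ for $x\ge0$. We use this inequality to compare the two sums in Eq. (10) term by term at $v=0$. We then apply Eq. (6), with $b_2$ constant and equal to $b(t)$. For **every** hardness law, this gives

$$\chi(t)\le2\exp\!\left[-\frac{b(t)\,(b(t)-2\bar p)}{2t}\right]. \tag{11}$$

## 5. Bounds: arbitrary hardness

### 5.1 Comparison profiles

Fix $t>0$ and $a\ge0$, and let $\ell(r)^2=\ell(t)^2-2a(t-r)$ with $\ell(t)>0$. Wherever $\ell^2>0$, the function

$$W(p,r)=\bar p\,\frac{\operatorname{erf}(\sqrt a\,p/\ell(r))}{\operatorname{erf}\sqrt a} \tag{12}$$

solves the heat equation. For $a=0$ it is read as $\bar pp/\ell$. It is increasing and concave in $p\ge0$. Its slopes at $p=0$ and $p=\ell$ are $\bar p\Psi(a)/\ell$ and $\bar p\Phi(a)/\ell$, where

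$$\Psi(a)=\frac{2\sqrt{a/\pi}}{\operatorname{erf}\sqrt a}=\Big(\int_0^1e^{-au^2}du\Big)^{-1},\qquad \Phi(a)=e^{-a}\Psi(a). \tag{13}$$

The function $\Psi$ increases from 1, and $\Phi$ decreases from 1. Two comparisons follow.

**(U)** *If $\ell^2\le b^2$ on $[0,t]$ and $\ell(0)^2\le\bar p^2$, then $G\le W$ at time $t$.* Negative values of $\ell^2$ are allowed here.

Start the comparison at a time when $0<\ell\le\bar p$. Concavity gives $W\ge\bar p\min(p/\ell,1)$. Hence $W\ge\min(p,\bar p)\ge G$ at the starting time, and $W\ge\bar p$ on $p=b$.

**(L)** *If $\ell\ge b$ on $[0,t]$ and $\ell(0)\ge\bar p\Psi(a)$, then $G\ge W$ at time $t$.*

Indeed, $W\le\bar p$ for $p\le b$, and the initial slope of $W$ is at most 1.

We also need the inequality

$$\operatorname{erf}x\ge\frac{x}{\sqrt{x^2+\pi/4}}\quad(x\ge0),\qquad\text{equivalently}\qquad\Psi(a)^2\le1+\frac{4a}{\pi}. \tag{14}$$

The difference between the two sides of the first form vanishes at $0$ and at $\infty$. Its derivative has the sign of $\frac32\ln(1+4y/\pi)-y$, with $y=x^2$. This concave function starts at zero with positive slope, so it changes sign once, from positive to negative. This proves Eq. (14).

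### 5.2 Plastic share

For $0\le r<t$, let $\sigma(r)=[b(t)^2-b(r)^2]/[2(t-r)]$ be the chord slope of $b^2/2$. Define

$$a_+=\max\Big\{\sup_r\sigma,\ \frac{b(t)^2-\bar p^2}{2t}\Big\},\qquad a_-=\min\Big\{\inf_r\sigma,\ \frac{b(t)^2-\bar p^2}{2t+4\bar p^2/\pi}\Big\}. \tag{15}$$

Take $\ell(t)=b(t)$. Then (U) applies with $a=a_+$, if this is finite. By Eq. (14), (L) applies with $a=a_-$. At time $t$ both profiles agree with $G$ at both ends, so their slopes can be compared.

**Result 2.** *For every spectrum, hardness law, load and magnification,*

$$\Psi(a_-)\le\frac{Ab}{\bar p}\le\Psi(a_+),\qquad\Phi(a_+)\le\phi\le\Phi(a_-),\qquad e^{-a_+}\le\chi\le e^{-a_-}. \tag{16}$$

### 5.3 Area–load law

For $a>0$, define

$$L_a^2=\min\Big\{\bar p^2+2at,\ \min_{0\le r\le t}\big[b(r)^2+2a(t-r)\big]\Big\}.$$

The choice $\ell(t)=L_a$ satisfies (U), so

$$A\le\Psi(a)\,\bar p/L_a. \tag{17}$$

For a lower bound, concavity gives $G(p,r)\ge\bar p\min(p/c,1)$ with $c=b(r)$. At $r=0$ this also holds with $c=\bar p$. Extend the right-hand side to an odd function of $p$, and let it diffuse on the whole line from time $r$. The result vanishes at $p=0$ and never exceeds $\bar p$, so it stays below $G$. Its slope at the origin and Eq. (14) give

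$$A(t)\ge\frac{\bar p}{c}\operatorname{erf}\frac{c}{\sqrt{2(t-r)}}\ge\frac{\bar p}{\sqrt{c^2+\frac\pi2(t-r)}}.$$

Now optimize over $r$, and set $a=\pi/4$ in Eq. (17).

**Result 3.** *Let*

$$L^2=\min\Big\{\bar p^2+\frac\pi2t,\ \min_{0\le r\le t}\Big[b(r)^2+\frac\pi2(t-r)\Big]\Big\}.$$

*Then*

$$\boxed{\ \frac{\bar p}{L}\le A\le\frac{1}{\operatorname{erf}(\sqrt\pi/2)}\,\frac{\bar p}{L}\approx1.266\,\frac{\bar p}{L}\ } \tag{18}$$

*Neither constant can be improved.*

Sharpness follows from Eq. (16) as $t\to\infty$. For constant hardness, $a_\pm\to0$ and $AL/\bar p\to1$. For $b^2=H_0^2+\pi t/2$, we have $a_\pm\to\pi/4$ and $L/b\to1$, so $AL/\bar p\to\Psi(\pi/4)$.

The estimate $A\approx1.117\,\bar p/L$ is therefore always within $12\%$ of the solution of the model. Each candidate in $L$ describes a contact that is fully yielded at one scale and responds elastically to all finer roughness. The weakest candidate controls the area.

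### 5.4 Elastic and plastic criteria

**Result 4.** *Suppose $V(\zeta)\to\infty$.*

*(a) $\phi\to0$ if and only if $b^2/t\to\infty$. In that case $\chi\to0$ and $A\sim\bar p\sqrt{2/(\pi t)}$, however much yielding occurred at coarser scales.*

*(b) The mean of $\phi$ over $[0,t]$ tends to 1 if and only if $b^2/t\to0$.*

*Proof of (a).* Suppose $b^2/t\to\infty$. Then $L_a^2=2at+O(1)$ for each fixed $a$. Eqs. (17) and (18) place every limit point of $A\sqrt{\pi t/2}/\bar p$ in $[1,1/\operatorname{erf}\sqrt a]$. Letting $a\to\infty$ gives the asymptotics of $A$. Eq. (11) then shows that both $\chi$ and $\phi=\chi Ab/\bar p$ tend to zero.

Conversely, suppose $b(t_k)^2\le at_k$ along a sequence $t_k\to\infty$. Let $r_k$ minimize $b(r)^2-2ar$ on $[0,t_k]$. The minimum is at most $-at_k$, so $r_k\ge t_k/2$. Minimality and the negative sign of the minimum give $a_+(r_k)\le a$. Hence $\phi(r_k)\ge\Phi(a)>0$.

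*Proof of (b).* Eq. (3) with $f=p^3$ gives the sum rule

$$\langle p^3\rangle_t=\bar p^3+3\bar p\int_0^t(1-\phi)\,dr. \tag{19}$$

Also, $\bar p\phi b^2\le\langle p^3\rangle_t\le\bar pb^2$. The upper bound proves sufficiency.

If the mean of $\phi$ tends to 1, then $\langle p^3\rangle_t=o(t)$. For large $t$, some $r\in[t,2t]$ has $\phi(r)\ge\frac12$. Thus $b(t)^2\le b(r)^2\le2\langle p^3\rangle_r/\bar p=o(t)$. ∎

## 6. Results: power-law hardness

Let $C(q)=C_0q^{-2(1+H)}$ for $q\ge q_l$, with $0<H<1$, and let the hardness be $H_0\zeta^n$. Define

$$V_1=\frac{\pi(E^*)^2C_0q_l^{2-2H}}{4(1-H)},\qquad s=t+V_1=V_1\zeta^{2-2H},\qquad\theta=\frac{n}{1-H},$$

$$\lambda=\frac{b}{\sqrt s}=\lambda_0\,\zeta^{n+H-1},\qquad\lambda_0=\frac{H_0}{\sqrt{V_1}}. \tag{20}$$

Then $b=H_0(s/V_1)^{\theta/2}$ and $bb'=\theta\lambda^2/2$. The topographic yield parameter of Xu et al. (2026) is $w=\theta\lambda$.

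**Result 5.** *As $\zeta\to\infty$, the plastic share of the contact area behaves as follows.*

| Case | Hardness exponent | Plastic share |
|---|---|---|
| (i) | $0<n<1-H$ | $\chi=1-\frac12\theta\lambda^2+O(\lambda^4)\to1$ |
| (ii) | $n=1-H$ | $\chi=e^{-w^2/2}+O(\zeta^{2H-2})$, with $w=\lambda_0$ |
| (iii) | $1-H<n<2-2H$ | $\chi\sim(2-\theta)\,e^{-\lambda^2/2}$ |
| (iv) | $n=2-2H$ | $\chi\sim B\,\lambda^{-2}e^{-\lambda^2/2}$, with $B>0$ given by Eq. (B.3) |
| (v) | $n>2-2H$ | $\ln\chi\sim-\theta^2\lambda^2/[8(\theta-1)]$ |

*In case (i), $\phi=1-\theta\lambda^2/3+O(\lambda^4)$ and $Ab/\bar p=1+\theta\lambda^2/6+O(\lambda^4)$. In case (ii), $\phi\to\Phi(w^2/2)$ and $Ab/\bar p\to\Psi(w^2/2)$. In cases (iii)–(v), $\phi\to0$ and $A\sim\bar p\sqrt{2/(\pi V)}$.*

Case (ii) follows directly from Result 2. There $b^2$ is linear in $t$, so $a_\pm=\lambda_0^2/2+O(1/t)$. The last statement is Result 4(a). The remaining claims are proved in Appendix B. For $n=0$, Result 2 gives $\chi\to1$.

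The elastoplastic zone thus shrinks to the single line $n=1-H$. On that line, elastic and plastic contact coexist at all fine scales, in a proportion that does not depend on the load. A roll-off in the spectrum does not move the line, because Result 4 involves only the limit of $b^2/t$.

## 7. Discussion

### 7.1 Relation to existing models

The line $n=2-2H$ of Lambert and Brodsky is where $b(t)$ changes from concave to convex. Eq. (10) solves the model on it at every magnification. The contact is asymptotically elastic on both sides of this line. What changes is the decay law of the residual plastic area, as cases (iii)–(v) show.

Xu et al. expected the frozen-hardness model of Ciavarella to predict a more elastic contact than theirs. Eq. (6) shows that freezing the hardness at its final value can only lower $A$ and raise $A_{\rm pl}$. Measured by $\chi$ or $\phi$, the frozen model is therefore the more plastic one.

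### 7.2 Topographic yield parameter

On the critical line, $w$ determines the limiting status completely through $\chi=e^{-w^2/2}$. Away from that line, $w$ alone is not enough. In case (i), the elastic share is asymptotically

$$1-\chi\sim b\,\frac{db}{dV}=\frac{w^2}{2\theta}.$$

In case (iii), the plastic share is governed by $\lambda=w/\theta$. Status at a general point thus requires the pair $(\lambda,\theta)$.

### 7.3 Elastoplastic contact status diagram

For $0\le n\le1-H$, the function $b^2$ is concave in $t$, so $a_+\le b^2/2V$. Eqs. (11) and (16) give, at every magnification,

$$e^{-b^2/2V}\le\chi\le2e^{-b(b-2\bar p)/2V}. \tag{21}$$

For any tolerance $0<\varepsilon<1$, the isoline $\chi=\varepsilon$ in this range of $n$ therefore satisfies

$$\sqrt{2V\ln(1/\varepsilon)}\ \le\ H_0\zeta^n\ \le\ 2\bar p+\sqrt{2V\ln(2/\varepsilon)}. \tag{22}$$

Below this interval $\chi>\varepsilon$, and above it $\chi<\varepsilon$. On the plastic side, $H_0\zeta^n\le\sqrt{2\varepsilon V}$ guarantees $\chi\ge1-\varepsilon$. These limits hold for all material parameters and need no calibration.

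Let $\lambda_\varepsilon$ be the value of $\lambda$ on the isoline. Eq. (20) puts the isoline at

$$n=1-H-\frac{\ln(\lambda_0/\lambda_\varepsilon)}{\ln\zeta}. \tag{23}$$

By Eq. (22), $\lambda_\varepsilon$ lies between $\sqrt{2\ln(1/\varepsilon)}$ and $\sqrt{2\ln(2/\varepsilon)}$, up to terms that vanish as $\zeta\to\infty$. The isoline thus approaches the true transition only as $1/\ln\zeta$.

Consider the parameters of Xu et al.: $H_0=3$ GPa, $E^*=224$ GPa, $C_0=10^{-8}$ and $q_l=2\pi$ in millimetre units, $\bar p=0.3H_0$, and $\zeta=10^7$. For $H=0.7$, direct substitution gives $\lambda_0\approx47.6$ and $\sqrt V\approx7.93$ GPa. Eq. (22) then places the $1\%$ isoline in

$$0.129\le n\le0.138.$$

Their fitted elastic limit, defined by a different tolerance, is $n=0.143$, whereas $1-H=0.3$. Eq. (23) therefore explains why they found the line $n=1-H$ far from the transition band.

It also shows that fitted lines cannot be transferred between systems. At $\zeta=10^7$, a tenfold increase in $E^*\sqrt{C_0}/H_0$ raises the elastic limit by about $1/7$. This is comparable to the whole width of their elastoplastic band.

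### 7.4 Range of validity

Pressure-independent diffusion is an approximation in real contacts (Dapp et al., 2014). The transition line does not depend on it.

Multiply the integrand of Eq. (3) by any measurable $D(p,r)$ with $0<D_-\le D\le D_+<\infty$. The factor $D$ may depend on the solution. Any solution of the modified model satisfies $G_t=\frac12DG_{pp}$ with $G_{pp}\le0$. Hence, in the sense of distributions,

$$\tfrac12D_+G_{pp}\le G_t\le\tfrac12D_-G_{pp}.$$

The maximum principle extends to these inequalities by mollification. It gives $G^+\le G\le G^-$, where $G^\pm$ solve the original model with $V$ replaced by $D_\pm V$. Comparing slopes yields

$$A^+\le A\le A^-,\qquad\chi^-\le\chi\le\chi^+.$$

Rescaling $V$ changes $\lambda_0$ but not $\theta$. All these models therefore have their transition at $n=1-H$.

The results concern the stochastic model, which has no drift and forbids re-entry from the non-contact area. They do not establish its accuracy against continuum plasticity or experiment. In case (v), only the leading exponent has been determined.

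## 8. Conclusion

The stochastic model of elastoplastic contact with scale-dependent hardness is equivalent to a Dirichlet problem for the heat equation. This gives a unique solution, a convergent C–K scheme with a uniform error bound, and explicit bounds on the contact area and its plastic share for arbitrary spectra and hardness laws. For power laws, the elastic–plastic transition is at $n=1-H$, while $n=2-2H$ separates two decay laws of the residual plastic area. At finite magnification, Eq. (22) locates the elastic limit without curve fitting.

## Appendix A. Existence and convergence

Work on a bounded interval of $t$. Two staircase solutions with ratios at most $\eta$ both solve the heat equation in $0<p<b(t)$. They agree initially and at $p=0$, and both lie in $[\bar p/\eta,\bar p]$ for $p\ge b(t)$. By the maximum principle, they differ by at most $\bar p(1-1/\eta)$.

Since $b$ is continuous, $\eta\to1$ under refinement. Thus $G^\Delta$ converges uniformly to a continuous solution $G$ of Eq. (5). The limit is concave in $p$, has slope in $[0,1]$, and equals $\bar p$ for $p\ge b$. Eq. (4) therefore defines a probability distribution of the required form, with mean $\bar p$.

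For fixed $p$, we have $G(p,r)=\bar p$ while $b(r)\le p$, and $G_t=-P_0/2\le0$ afterwards. By continuity,

$$G(p,t)-G(p,0)=-\frac12\int_0^tP_0(p,r)\,\mathbf 1_{\{p<b(r)\}}\,dr.$$

Multiply by $-f''(p)$ and integrate over $(0,M)$, with $M>b(t)$. The identity

$$f(x)=f(0)+xf'(M)-\int_0^M\min(x,p)f''(p)\,dp\qquad(0\le x\le M)$$

then gives Eq. (3).

At a grid point, the argument for Eq. (6) and concavity give

$$A_{\rm pl}\le A_{\rm pl}^\Delta\le\frac{\bar p-G^\Delta(b-\delta,t)}{\delta}.$$

Refining the grid and then letting $\delta\to0$ proves $A^\Delta_{\rm pl}\to A_{\rm pl}$.

## Appendix B. Proof of Result 5

Throughout, $\gamma=\theta/2$, $y=b-p$ and $U=\bar p-G$. In cases (iii)–(v), Result 4 gives $A\sim\bar p\sqrt{2/(\pi t)}$, so it remains to estimate $A_{\rm pl}$.

### Case (i): $0<\theta<1$

Put $a(t)=bb'=\theta\lambda^2/2$, which decreases to zero. Since $b^2$ is concave, $\inf\sigma=a$. The second entry in $a_-$ is asymptotic to $\lambda^2/2>a$. Hence $a_-=a$ for large $t$.

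For the opposite bound, let $\xi=p/b$ and $g(\xi,k)=\operatorname{erf}(\sqrt k\,\xi)/\operatorname{erf}\sqrt k$. Differentiation gives

$$g_k=\frac{\xi g_\xi}{2k}\Big[1-\frac{\Phi(k)}{\Phi(k\xi^2)}\Big].$$

Since $1-k\le\Phi(k)\le\Phi(k\xi^2)\le1$, we have $0\le g_k\le\xi g_\xi/2$. For decreasing $k(t)$, the function $W=\bar p\,g(\xi,k(t))$ therefore satisfies

$$\frac{b^2}{\bar p}\big(W_t-\tfrac12W_{pp}\big)=b^2k'g_k+(k-a)\xi g_\xi\ge\big(k-a+\tfrac12b^2k'\big)\xi g_\xi. \tag{B.1}$$

Take $k=a+Ma^2$ and set $\beta=(1-\theta)/\theta$. Then $-\frac12b^2k'=\beta a^2(1+2Ma)$. Choose $T$ with $\beta a(T)\le\frac14$. Then choose $M\ge2\beta$ so large that $k(T)\ge a_+(T)$.

The right side of Eq. (B.1) is now nonnegative for $t\ge T$. At time $T$, comparison (U) and $g_k\ge0$ give $W\ge G$. Thus Eq. (16) holds for $t\geq T$ with $a_+$ replaced by $a+Ma^2$. The expansions $\Psi=1+a/3+O(a^2)$ and $\Phi=1-2a/3+O(a^2)$ finish the proof.

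### Case (iii): $1<\theta<2$

Here $\lambda\to\infty$, $b/t\to0$ and $b^2/t-\lambda^2\to0$. Set $N=\bar p\sqrt{2/(\pi t)}\,e^{-\lambda^2/2}$. We must show that $A_{\rm pl}\sim(2-\theta)N$.

*Upper bound.* The concave function $b$ lies below its tangent at $t$, whose slope is $v=\gamma b/s$. By Eq. (6), the series for $A_{\rm pl}$ in Eq. (10), evaluated for this tangent, is an upper bound.

The Gaussian tail asymptotics give $S(b,t)\sim N$ and $F(b,t)\sim Nt/b$. The term $J=1$ therefore contributes $(2-\theta+o(1))N$. Since $vb=\gamma\lambda^2$, each term with $J\ge3$ is at most

$$2N\exp\big[-\tfrac12(J^2-1)(1-\gamma)\lambda^2+Jb\bar p/t\big].$$

These terms sum to $o(N)$.

*Lower bound.* Fix $0<\delta<1$. For $t>T$, set

$$Z=\bar p\operatorname{erfc}\frac{p}{\sqrt{2(t-T)}},\qquad m=2(1-\delta)(1-\gamma)\frac bs,\qquad f=1-e^{-my}.$$

The Gaussian tail inequality gives $\mu=-Z_p/Z\ge p/(t-T)\ge p/s$. Using $m'=(\gamma-1)m/s$,

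$$\begin{aligned}(\partial_t-\tfrac12\partial_p^2)(Zf)&=Ze^{-my}\big[m'y+mb'+\tfrac12m^2-\mu m\big]\\&\le Ze^{-my}\,\frac ms\,\big[\gamma y-\delta(1-\gamma)b\big].\end{aligned} \tag{B.2}$$

This is nonpositive for $y\le\delta(1-\gamma)b$. For larger $y$ it is at most $\rho(t)Zf$, where

$$\rho=\frac{2\lambda^2}{s\,(e^{\nu\lambda^2}-1)},\qquad\nu=2\delta(1-\delta)(1-\gamma)^2.$$

Because $\lambda$ grows as a power of $s$, the function $\rho$ is integrable at infinity. Choose $T$ so that $c(t)=\exp(-\int_T^t\rho)\ge1-\delta$ for all $t\ge T$.

Then $cZf$ is a subsolution. It vanishes at $p=b$ and at $t=T$, and is at most $\bar p$ at $p=0$. Hence $U\ge cZf$. To avoid the corner discontinuity, replace $p$ by $p+\epsilon$ in $Z$, which preserves Eq. (B.2), and let $\epsilon\to0$.

Comparing slopes at $p=b$, and using $b^2/(t-T)-\lambda^2\to0$, gives

$$A_{\rm pl}\ge c\,m\,Z(b,t)\ge\big[(1-\delta)^2(2-\theta)+o(1)\big]N.$$

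Letting $\delta\to0$ completes the proof.

### Case (iv): $\theta=2$

Eq. (10) applies with $b_0=H_0$ and $v=H_0/V_1$. Then $\lambda^2=vb$ and $\lambda_0^2=vH_0$. Put $d=JH_0-u>0$ and $z=Jvt+d$. We have

$$S(Jb,t)-JvF(Jb,t)=\int_{-\bar p}^{\bar p}K_t(z)\,[1-JvR]\,du,\qquad R=\frac{1}{K_t(z)}\int_z^\infty K_t(x)\,dx.$$

Mills' ratio satisfies $\frac tz(1-t/z^2)\le R\le\frac tz$, and the lower bound has relative error $O(t^2/z^4)$. It follows that

$$t\,[1-JvR]\to\frac1{Jv}\Big(d+\frac1{Jv}\Big),$$

and that the left side stays between zero and this limit. The exponents combine as

$$\frac{(J^2-1)vb}{2}-\frac{z^2}{2t}=-\frac{\lambda^2}{2}-\frac{J^2\lambda_0^2}{2}+Jvu-\frac{d^2}{2t}.$$

Dominated convergence and $v^2t\sim\lambda^2$ give case (iv), with

$$B=\frac{v}{\bar p}\sum_{J=1,3,\dots}\frac{e^{-J^2\lambda_0^2/2}}{J}\int_{-\bar p}^{\bar p}e^{Jvu}\Big(JH_0-u+\frac1{Jv}\Big)du. \tag{B.3}$$

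### Case (v): $\theta>2$

Here $b''>0$. Let

$$I(t)=\frac12\int_0^t(b')^2\,dr\sim\frac{\theta^2\lambda^2}{8(\theta-1)}.$$

The substitution $U=e^{b'y-I}\omega(y,t)$ turns the heat equation into

$$\omega_t=\tfrac12\omega_{yy}-b''y\,\omega. \tag{B.4}$$

The function $\bar py/H_0$ is a supersolution of Eq. (B.4). It dominates $\omega$ initially, because $U$ is convex in $p$. It also dominates $\omega$ at $y=b$, because $bb'-I$ is positive and increasing. Hence $A_{\rm pl}\le(\bar p/H_0)e^{-I}$.

For the lower bound, fix $T>0$ and let $Y=b(T)$. On the strip $0<y<Y$, consider

$$\underline\omega=\epsilon\sin(\pi y/Y)\exp\big[-\pi^2t/(2Y^2)-Yb'(t)\big].$$

Its residual in Eq. (B.4) is $b''(y-Y)\underline\omega\le0$, and it vanishes on both sides of the strip. Convexity gives $U(\cdot,T)\ge A_{\rm pl}(T)\,y$, and Result 2 gives $A_{\rm pl}(T)>0$. For small $\epsilon$, we therefore have $\underline\omega\le\omega$ at time $T$, and hence at all later times.

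Comparing slopes at $y=0$ gives $\ln A_{\rm pl}\ge-I-O(t+b')$. Since $I$ grows like $t^{\theta-1}$ with $\theta>2$, this correction and $\ln A$ are both $o(I)$. Therefore $\ln\chi\sim-I$. ∎
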